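\documentclass[amsmath,amssymb,pre,onecolumn,notitlepage]{revtex4-1}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Exact crossover temperatures for a long chain of ions confined in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the large-$N$ behaviour of $N$ equal charges in a one-dimensional box of length $L$, with the repulsion $g^2/r$ acting between all pairs. The crystalline-to-cluster transition temperature of this system is located by the vanishing skewness of the spacing distribution and has been proposed to grow like $N\log N/L$. We prove instead that $k_BT_c\sim A\,g^2N/[L(\log N)^{3/2}]$, with an explicit constant $A$, and that the distribution is Gaussian there. The passage to an exponential distribution takes place at $k_BT$ of order $g^2N/L$. On this scale we construct the thermodynamic limit and show that it is unique, continuous in $T$ and of bounded heat capacity. The scale $g^2N\log N/L$ belongs to a separate crossover in the fluctuations of the positions, whose scaling function we obtain exactly.
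\end{abstract}

\maketitle

\head{I. INTRODUCTION}

Trapped ions order into crystals when they are cooled \cite{Diedrich87}, and linear crystals have become a standard platform for quantum simulation \cite{Blatt12}. The theory of such chains has mostly been developed around the minimum energy configuration \cite{Dubin97,Morigi04}, where the slow decay of the Coulomb potential shows up through logarithms of the particle number.

Rigorous results at finite temperature exist for two neighbouring classes of models. In the first, the Coulomb force is truncated after the nearest \cite{Malyshev15,Turova18} or next-nearest neighbours \cite{Turova23,Ekstrom24}. In the second, all pairs interact through a Riesz potential $r^{-s}$ \cite{Lewin22}. Here large deviations are known for $s>1$ \cite{Hardin18}. Uniqueness of the free energy minimizer has been proved for the logarithmic gas \cite{Erbar21} and extended to Riesz interactions \cite{Huesmann25}. The work closest to ours is that of Boursier on a ring at fixed coupling. It establishes Gaussian fluctuations for $0<s<1$ \cite{Boursier21} and the thermodynamic limit for every $s>0$ except $s=1$ \cite{Boursier22}. Ions realize this excluded case, in which the potential is integrable neither at the origin nor at infinity. Its fluctuations have been discussed by harmonic and hydrodynamic approximations \cite{Morigi04,Dandekar23}.

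We consider the full ion chain between hard walls, with configurational partition function
\begin{equation}
Z=L^{-N}\int_{[0,L]^N}e^{-V_C/k_BT}\,dx,\qquad V_C=\sum_{i<j}\frac{g^2}{|x_i-x_j|},
\end{equation}
and reduced temperature $\tau=k_BTL/g^2$. Zampetaki, Diakonos and Schmelcher \cite{ZDS} simulated this system and discovered a crossover from a crystalline to a cluster phase. On heating, the histogram of the spacings changes from a negatively skewed shape, through a Gaussian, to an exponential. For $N=100$ they found zero skewness at $\tau\approx6$ and a Gaussian shape at $\tau_c\approx10$. A scaling argument based on the energy per particle led them to the law $\tau_c\approx0.022\,N\log N$.

We prove that this sequence of shapes does occur, but that the proposed law fails for large $N$. The chain has three distinct temperature scales,
\begin{equation}
\frac{N}{(\log N)^{3/2}}\ \ll\ N\ \ll\ N\log N .\label{scales}
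\end{equation}
The skewness vanishes on the first, the spacings become exponential across the second, and the positions acquire their ideal gas fluctuations across the third. No truncation or harmonic approximation is made.

Section II introduces our variables and tools. The results are stated and discussed in Sec.~III, and Sec.~IV isolates the role of the walls. Section V concludes, and the proofs are given in the appendix.

\head{II. ANALYTICAL APPROACH TO THE FINITE ION CHAIN}

Order the scaled positions $\xi_i=x_i/L$, put $\xi_0=0$ and $\xi_{N+1}=1$, and define
\[
n=N+1,\qquad M=N-1,\qquad \ell=\log N,\qquad \Gamma=n/\tau,\qquad y_j=n(\xi_{j+1}-\xi_j).
\]
The vector $y=(y_0,\dots,y_N)$ lies in the simplex $\sum_jy_j=n$. Its entries $y_1,\dots,y_M$ are the spacings, and $y_0,y_N$ are the distances to the walls. A \emph{block} $I$ is a set of consecutive labels in $\{1,\dots,M\}$, and $k=|I|$ always denotes its size. For any vector $z$ we write $z_I=\sum_{j\in I}z_j$. Pairs of ions correspond to blocks, so the Gibbs measure $\mu$ has density $e^{-\Gamma H}/Z$ with respect to the uniform law $U$ on the simplex, where
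\begin{equation}
H=\sum_I\frac1{y_I}.
\end{equation}
Thermal averages are written $\avg{\cdot}$, and $m_j=\avg{y_j}$. As in \cite{ZDS}, the \emph{spacing histogram} is the law of $y_j$ for a uniformly chosen label $1\le j\le M$. More generally, the \emph{pooled laws} are those of $(y_{j+1},\dots,y_{j+r})$ for fixed $r$ and uniformly chosen $j$.

The energy is convex, as noted in \cite{ZDS}, so $\mu$ is log-concave. We use four known consequences.

(i) \textit{Variances.} For a density $e^{-V}$ on a convex set with $\nabla^2V>0$, the Brascamp--Lieb inequality \cite{BL76} states that $\Var F\le\avg{\nabla F\cdot(\nabla^2V)^{-1}\nabla F}$. The spacings have density proportional to $e^{-\Gamma H}(n-\sum_{j=1}^My_j)_+$, for which $z\cdot\nabla^2V z\ge2\Gamma\sum_Iz_I^2/y_I^3$. For a function $F$ of the spacings, the Cauchy--Schwarz inequality then gives
\begin{equation}
\Var F\le\frac1{2\Gamma}\sum_I\avg{\vartheta_I^2y_I^3}\quad\text{whenever}\quad\partial_jF=\sum_{I\ni j}\vartheta_I .\label{BL}
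\end{equation}
One may always use blocks of size one, with $\vartheta_{\{j\}}=\partial_jF$. Convexity in the spacings is also the starting point of \cite{Boursier21,Boursier22}, and a related bound by electrical flows is used in \cite{Pei26}.

(ii) \textit{Moments.} A real log-concave variable $X$, such as a nonconstant affine function of $y$, satisfies $\avg{|X|^q}\le C_q\avg{|X|}^q$ and $\mathrm{Prob}(|X|\le t\avg{|X|})\le Ct$, with constants independent of $X$ \cite{Borell74,Latala99}.

(iii) \textit{Energy fluctuations.} For a log-concave density $e^{-V}$ in $N$ dimensions, $\Var V\le N$ \cite{FMW16}. Hence $\Var(\Gamma H)\le N$.

(iv) \textit{Couplings.} Let $D(\nu|\mu)$ denote relative entropy. Two compactly supported densities admit a coupling $(y,y')$ such that $\int\rho\log\rho$ for the law of $(y+y')/2$ is at most the mean of its values for $y$ and $y'$ \cite{McCann97}. Apply this to $\mu$ and another density $\nu$ on the simplex. The midpoint law has nonnegative entropy relative to $\mu$, and $\frac1a+\frac1b-\frac4{a+b}\ge\frac{(a-b)^2}{(a+b)^3}$. Therefore
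\begin{equation}
\Gamma\sum_{j=1}^M\avg{\frac{(y_j-y_j')^2}{(y_j+y_j')^3}}\le D(\nu|\mu).\label{couple}
\end{equation}

We combine these facts with an exact force balance. Let $Q_j=\sum_{I\ni j}y_I^{-2}$ be the force transmitted across the $j$-th spacing, with $Q_0=Q_N=0$. Put $\Pi=(H+N/\Gamma)/n$ and $p=\avg\Pi$. With $e_j$ the $j$-th unit vector, the field $e_j-y/n$ is tangent to the simplex, has divergence $-N/n$, and changes $H$ at the rate $H/n-Q_j$. Integration by parts gives
\begin{equation}
\Gamma\avg{F(\Pi-Q_j)}=\avg{\partial_jF-n^{-1}y\cdot\nabla F}.\label{ibp}
\end{equation}
The smooth function $F$ may diverge like a power of the spacings, because the density vanishes to all orders at collisions. For $j=0$ or $N$ we require $F=0$ at $y_j=0$. The choice $F=1$ shows that every spacing carries the same pressure:
\begin{equation}
\sum_{I\ni j}s_I=p\quad(1\le j\le M),\qquad s_I=\avg{y_I^{-2}}.\label{press}
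\end{equation}

\head{III. RESULTS AND DISCUSSION}

All limits refer to $N\to\infty$. The coupling $\Gamma$ may depend on $N$, and error terms are uniform over the stated ranges of $\Gamma$.

\head{A. Mean configuration at low temperature}

\textit{Result 1.} Let $h(t)=2+\log[t(1-t)]$. For $\Gamma\ge\ell$ and every fixed $q\ge1$,
\begin{equation}
\frac1M\sum_{j=1}^M\big|2\ell\,(m_j-1)-h(j/N)\big|^q\to0 .\label{profile}
\end{equation}

The proof is in Appendix 3. Summing over $j$ gives the displacement from the equidistant positions,
\begin{equation}
\avg{\xi_i}-t=\frac{t\log t-(1-t)\log(1-t)+o(1)}{2\log N},\qquad t=\frac iN .
\end{equation}
The leading term is odd about the centre of the box and independent of temperature, in agreement with Figs.~1 and 4 of \cite{ZDS}. The same logarithmic profile is familiar from the continuum electrostatics of a thin wire \cite{Jackson00}. We need it for individual thermal spacings, because it fixes the shape of the cold histogram.

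\head{B. Temperature dependence of the fluctuations of the positions}

\textit{Result 2.} For $\Gamma\ge\ell^{-2}$, the process
\begin{equation}
\sqrt{N(1+2\Gamma\ell)}\,\big(\xi_{\lceil tN\rceil}-\avg{\xi_{\lceil tN\rceil}}\big),\qquad0<t<1,
\end{equation}
converges to the standard Brownian bridge in finite-dimensional distributions and in moments. In particular,
\begin{equation}
\Var\,\xi_{\lceil tN\rceil}=\frac{t(1-t)}{N}\,\frac{1+o(1)}{1+2N\log N/\tau}.\label{bridge}
\end{equation}

The proof is in Appendix 5. This range of $\Gamma$ contains all three scales (\ref{scales}). The factor $t(1-t)/N$ is the ideal gas value, and the repulsion halves it at $\tau=2N\log N$. The variable $\tau/(N\log N)$ introduced in \cite{ZDS} is thus the correct one for the positions. A logarithmically enhanced stiffness was anticipated in \cite{Morigi04,Dandekar23}.

\head{C. Crossover of the spacing distribution}

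\textit{The thermodynamic limit.} Let $P$ be the law of a stationary sequence of positive spacings with mean one. Let $P^{(r)}$ be its marginal on $r$ consecutive spacings, and $E^{(r)}$ the law of $r$ independent unit exponentials. Define
\begin{equation}
\mathcal E(P)=\sum_{k\ge1}\Big[\avg{\frac1{y_1+\dots+y_k}}_P-\frac1k\Big],\qquad
\mathcal S(P)=\sup_r\frac{D(P^{(r)}|E^{(r)})}r .
\end{equation}
Each term of $\mathcal E$ is nonnegative by Jensen's inequality.

\textit{Result 3.} For $0<\Gamma<\infty$ the functional $\Gamma\mathcal E+\mathcal S$ has a finite minimum $f(\Gamma)$ and a unique minimizer $P_\Gamma$. Let $P_\infty$ be the perfect lattice $y_j\equiv1$, and $P_0$ the law of independent unit exponentials. If $N/\tau\to\Gamma\in[0,\infty]$, the pooled laws converge weakly to the marginals of $P_\Gamma$. The map $\Gamma\mapsto P_\Gamma$ is weakly continuous on $[0,\infty]$. For $0<\Gamma<\infty$, with $\gamma_E$ Euler's constant,
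\begin{align}
-\frac{\log Z}N&=\frac N\tau(\log N+\gamma_E-1)+f(\Gamma)+o(1),\label{free}\\
\avg{V_C}&=\frac{g^2N^2}L\big[\log N+\gamma_E-1+f'(\Gamma)+o(1)\big].\label{energy}
\end{align}
The derivative $f'$ is locally Lipschitz, and $0\le-\Gamma^2f''\le1$ almost everywhere.

The proof is in Appendix 6. For $0<\Gamma<\infty$ the limiting histogram has a density, because $\mathcal S$ is finite. It is not exponential, because $\avg{1/y_1}$ is finite. Consequently the histogram collapses to a single peak \emph{if and only if} $\tau/N\to0$, and it becomes exponential \emph{if and only if} $\tau/N\to\infty$. At $\tau=cN\log N$, for any $c>0$, it is asymptotically exponential. Its moments remain bounded there (Appendix 3), so its skewness tends to $2$.

\textit{Energy and heat capacity.} Equation (\ref{energy}) explains why the energy per particle does not set the local temperature scale: the term $\log N$ is the same for all the states $P_\Gamma$. The configurational heat capacity per particle of the limiting system is $-k_B\Gamma^2f''$. There is therefore no latent heat and no divergence of the heat capacity.

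\textit{Skewness.} Let $\sigma^2$ and $\gamma_1$ be the variance and the skewness of the histogram. Following the criterion of \cite{ZDS}, we define $\tau_c$ as the lowest temperature at which $\gamma_1=0$. We need the constants
\begin{gather}
K(\theta)=2\sum_{k\ge1}\frac{1-\cos k\theta}{k^3(1-\cos\theta)},\qquad
G_j=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{\cos j\theta}{K(\theta)},\label{K}\\
\kappa=6\sum_{I\subset\mathbb Z}\frac{G_I^3}{|I|^4},\qquad b=2-\tfrac32\zeta(3),
\end{gather}
where the sum in $\kappa$ runs over all finite intervals of integers.

\textit{Result 4.} The constant $\kappa$ is finite and positive. For $\Gamma\ge\ell$,
\begin{equation}
\sigma^2=(1+o(1))\Big[\frac{G_0}\Gamma+\frac{1-\pi^2/12}{\ell^2}\Big],\qquad
\gamma_1\sigma^3=\frac\kappa{\Gamma^2}-\frac b{\ell^3}+o\Big(\frac1{\Gamma^2}+\frac1{\ell^3}\Big).\label{cum}
\end{equation}
If also $\Gamma=o(\ell^2)$, the standardized histogram converges to a Gaussian. The transition temperature exists for large $N$ and obeys
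\begin{equation}
\boxed{\;k_BT_c=\Big(\sqrt{b/\kappa}+o(1)\Big)\frac{g^2N}{L\,(\log N)^{3/2}}\;}\label{Tc}
\end{equation}
Any other zero of $\gamma_1$ with $\Gamma\ge\ell$ obeys the same law.

The proof is in Appendix 4. The negative term in $\gamma_1\sigma^3$ comes from the compression of the chain near the walls. The positive term comes from anharmonicity, since it costs less to stretch a spacing than to compress it. At zero temperature, (\ref{cum}) gives $\gamma_1\to-b\,(1-\pi^2/12)^{-3/2}\approx-2.63$.

A rough evaluation by hand, not used in any proof, gives $G_0\approx0.35$, $G_1\approx-0.07$, $\kappa\approx0.28$ and $A=\sqrt{b/\kappa}\approx0.84$. For $N=100$ the leading term of (\ref{Tc}) is then $\tau_c\approx8.5$, with no fitted parameter. This lies between the values $6$ and $10$ of \cite{ZDS}. The comparison is only indicative, since the corrections may decay as slowly as a power of $1/\log N$.

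\head{IV. THE INFLUENCE OF THE WALLS}

Suppose that only the spacings with $|j/N-\frac12|\le w/2$ are recorded, for a fixed $0<w\le1$. The estimates of Appendix 4 remain valid on any fixed fraction of the labels. Hence the formula for $\gamma_1\sigma^3$ in (\ref{cum}) holds with $-b$ replaced by the third central moment $-b_w$ of $h/2$ on this window.

Since $h(\frac12+x)=h(\frac12)-4x^2+O(x^4)$, we have $b_w\sim2w^6/945$ as $w\to0$. The prefactor in (\ref{Tc}) therefore decreases like $w^3$ when the ions near the walls are discarded. In contrast, the coupling constructed in Appendix 6 gives the same limit $P_\Gamma$, $0<\Gamma<\infty$, for every window. The zero of the skewness thus reflects the confinement, whereas the crossover at $\tau$ of order $N$ is a bulk property.

\head{V. CONCLUSIONS}

The crossover found in \cite{ZDS} separates into three as the chain grows. The histogram is symmetric at the temperature (\ref{Tc}), which lies below the previously proposed one by a factor of order $(\log N)^{5/2}$. Local order is lost continuously at $k_BT\sim g^2N/L$, along a unique family of infinite-volume states. The positions remain stiffer than in an ideal gas up to $k_BT\sim g^2N\log N/L$.

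For singly charged ions $g^2/k_B\approx1.7\cdot10^{-5}\,$K\,m. With $N=100$ and $L=1\,$mm, the leading terms give $T_c\approx0.14\,$K, while $\Gamma=1$ corresponds to about $1.7\,$K and the midpoint of (\ref{bridge}) to about $15\,$K.

Some questions remain open. We have not excluded weak singularities of $f$ compatible with a bounded heat capacity, or further zeros of the skewness at $\Gamma<\ell$. Nor do our results locate the heat capacity maximum or the onset of cluster growth reported in \cite{ZDS} for short chains.

\head{APPENDIX}

Throughout, $N$ is large and $q\ge2$ is arbitrary but fixed. The positive constants $c,C$ may depend on $q$ and change from line to line, but they do not depend on $N$, $\Gamma$ or the labels. We assume $\Gamma\ge\ell^{-2}$ unless stated otherwise. We write $u_I=y_I/k$ and $a_I=\avg{u_I}$.

\head{1. Elementary bounds}

Let $H_0$ and $Q_j^0$ be the values of $H$ and $Q_j$ at $y\equiv1$, and let $\lambda=H_0/n$. There are $N-k$ blocks of size $k$, of which $\min(k,j,N-j,N-k)$ contain $j$. Summing over $k$ gives, for $1\le j\le M$,
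\begin{equation}
H_0=N(\ell+\gamma_E-1)+O(1),\qquad
Q_j^0=\lambda+h(j/N)+O\Big(\frac1j+\frac1{N-j}+\frac\ell N\Big).\label{Q0}
\end{equation}

Since $\sum_{|I|=k}y_I\le kn$, we have $\sum_{|I|=k}1/y_I\ge(N-k)^2/(kn)\ge(N-k)/k-2$. Hence
\begin{equation}
H\ge H_0-2N.\label{Hlow}
\end{equation}
Convexity gives $H(\frac{y+1}2)-H_0\le\frac12(H(y)-H_0)$. The substitution $y\mapsto\frac{y+1}2$ then yields $\avg{e^{\Gamma(H-H_0)/2}}\le2^N$. These two bounds imply
\begin{equation}
\Pi\ge c(\ell+1/\Gamma),\qquad p\le\avg{\Pi^q}^{1/q}\le C(\ell+1/\Gamma)\le C\ell^2 .
\end{equation}
Taking $j=0$ and $F=y_0$ in (\ref{ibp}), we obtain
\begin{equation}
m_0=m_N\le C/(1+\Gamma\ell).\label{wall}
\end{equation}

Next take $F=y_j^{-q}$ and use $Q_j\ge y_j^{-2}$. This gives $\langle y_j^{-q-2}\rangle\le\langle\Pi y_j^{-q}\rangle+q\Gamma^{-1}\langle y_j^{-q-1}\rangle$. By H\"older's inequality, $z=\langle y_j^{-q-2}\rangle^{1/(q+2)}$ satisfies $z^2\le C\ell^2(1+z)$. Also $\langle y_j^{-2}\rangle\le p$ by (\ref{press}). Jensen's inequality extends both bounds to blocks:
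\begin{equation}
a_I^{-2}\le\avg{u_I^{-2}}\le p,\qquad\avg{u_I^{-q}}\le\ell^C.\label{neg}
\end{equation}

\head{2. Absence of large voids}

The convexity of $H$ degenerates at large spacings, and in a box no symmetry fixes $m_i$. We show that
\begin{equation}
\max_im_i\le\ell^C.\label{void}
\end{equation}

For $r\le(k+1)/2$, a block $I$ has at least $k/2$ subblocks $J$ of size $r$, and $\sum_Jy_J\le ry_I$. Thus $\sum_Jy_J^{-2}\ge(k/2)^3/(ry_I)^2$. Multiplying by $r/k$, summing over $r$ and averaging gives
\begin{equation}
c\,k^2s_I\log(2k)\le\frac1k\sum_{j\in I}\ \sum_{J\ni j,\ |J|\le k}s_J\le p .\label{sub}
\end{equation}

Fix $i$. For integer $t$ put
\[
W_t(j)=\sum_{J\ni j,\ |J|\le2^t}s_J,\qquad W_t=W_t(i),\qquad
B_t=\max\{k^2s_I:\ I\ni i,\ 2^{t-1}<k\le2^t\},
\]
with $B_t=0$ if there is no such block. At most $k$ blocks of size $k$ contain $i$, so $W_t-W_{t-1}\le B_t$.

Let $|j-i|<2^t$. By (\ref{press}), $W_t(j)-W_t$ is at most the sum of $s_J$ over blocks of size larger than $2^t$ which contain $i$ but not $j$. There are at most $2^t$ of these of each size. Inserting this in (\ref{sub}) gives, for an absolute constant $c_0>0$,
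\begin{equation}
c_0\,tB_t\le W_t+2\sum_{t'>t}2^{t-t'}B_{t'}.\label{rec}
\end{equation}

Set $C_0=2/c_0$ and $t_0=\lceil6C_0\rceil$. We claim that $B_t\le C_0W_t/t$ for all $t\ge t_0$. This is trivial for large $t$. If it holds for all $t'>t$, then $W_{t'-1}\ge(1-C_0/t')W_{t'}$, whence $W_{t'}\le(3/2)^{t'-t}W_t$. The last term of (\ref{rec}) is then at most $6C_0W_t/t\le W_t$, which proves the claim for $t$.

Since $W_t=p$ once $2^t\ge M$, it follows that
\[
C\avg{y_i^{-2}}\ge W_{t_0}\ge p\prod_{t_0<t\le\lceil\log_2M\rceil}(1-C_0/t)\ge\ell^{-C}.
\]
With $\langle y_i^{-4}\rangle\le\ell^C$, the Paley--Zygmund inequality gives $\mathrm{Prob}(y_i\le\ell^C)\ge\ell^{-C}$. By (ii) this probability is at most $C\ell^C/m_i$, and (\ref{void}) follows.

From (\ref{BL}) and (ii) we now have
\begin{equation}
\avg{|u_I-a_I|^q}^{1/q}\le\frac C{\sqrt{\Gamma k}}\Big(\frac1k\sum_{j\in I}m_j^3\Big)^{1/2}\le\frac{\ell^C}{\sqrt{\Gamma k}}.\label{fluc}
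\end{equation}

\head{3. The mean spacings}

For a family $X_j$ put $\nrm{X_j}_q^q=M^{-1}\sum_{j=1}^M\avg{|X_j|^q}$. Define $\nrm{X_I}_q$ in the same way, summing over the blocks of one given size $k$. The triangle inequality gives
\[
\Big\|\sum_{I\ni j,\ |I|=k}X_I\Big\|_q\le k\nrm{X_I}_q,\qquad\Big\|\sum_{j\in I}X_j\Big\|_q\le k\nrm{X_j}_q .
\]
We use these bounds and H\"older's inequality without further comment.

\textit{Slow variation.} Let $\nu$ be the law obtained from $\mu$ by rotating the spacings to $(y_{r+1},\dots,y_M,y_1,\dots,y_r)$. The two laws have equal entropy, so $D(\nu|\mu)=\Gamma(\avg H_\nu-\avg H)$. Each newly created block joins a final block $J$ of the original chain to one of its first $r$ initial blocks. By (\ref{neg}) it contributes at most $\avg{1/y_J}\le\sqrt p/|J|$. Thus $D(\nu|\mu)\le\Gamma r\ell^C$.

By (\ref{couple}), the Cauchy--Schwarz inequality and $\langle y_j^3\rangle\le\ell^C$, we get $\sum_j(m_{j+r}-m_j)^2\le r\ell^C$, with labels taken modulo $M$. In view of (\ref{void}),
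\begin{equation}
\nrm{m_{j+r}-m_j}_q\le\ell^C(|r|/N)^{1/q}.\label{slow}
\end{equation}
For $I\ni j$ we have $|a_I-m_j|\le k^{-1}\sum_{|r|<k}|m_{j+r}-m_j|$. Choose $k_0=\ell^B$ and $R=N\ell^{-B}$, with $B$ sufficiently large depending on $q$. Then (\ref{neg}), (\ref{void}) and (\ref{slow}) give
\begin{equation}
\Big\|(1+m_j)\sum_{I\ni j,\ k\le R}\frac{|a_I^{-2}-m_j^{-2}|}{k^2}\Big\|_q\le\ell^C(R/N)^{1/q}\le\frac1\ell.\label{local}
\end{equation}

\textit{Flatness.} Taking $F=y_j$ in (\ref{ibp}) and using (iii), we find
\[
p\,m_j=\frac1\Gamma+\sum_{I\ni j}\avg{\frac{y_j}{y_I^2}}+O(\ell^CN^{-1/2}).
\]
Let $w_j\ge0$ be the contribution of the blocks with $k\le k_0$. In every other term replace $\avg{y_j/y_I^2}$ by $m_j/(ka_I)^2$. By (\ref{neg}) and (\ref{fluc}), the total error is at most $\ell^C\sum_{k>k_0}k^{-3/2}\le1$.

By (\ref{sub}), the terms with $k>R$ add up to at most $Cpm_j(\log\ell)/\ell$. By (\ref{local}), those with $k_0<k\le R$ add up to $\ell'/m_j$ with an error of bounded norm, where $\ell'=\sum_{k_0<k\le R}1/k=\ell+O(\log\ell)$. This error includes the labels within $R$ of an end, which form a fraction $O(\ell^{-B})$.

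Now average the resulting equation over a cyclic window of $\lfloor\sqrt N\rfloor$ labels starting at $j$. By (\ref{slow}), this changes $m_j$ and $1/m_j$ by at most $\ell^CN^{-1/2q}$ in norm. The sum of $w$ over the window is at most the sum of $\avg{1/y_I}\le\sqrt p/k$ over the blocks with $k\le k_0$ that meet the window. So the average of $w$ is at most $C\sqrt p\log\ell$. Dividing by $p\ge c\ell$, we obtain
\[
\nrm{m_j-\alpha'/m_j-\alpha}_q\le C\ell^{-1/3}\big(1+\nrm{m_j}_q\big),\qquad\alpha=\frac1{\Gamma p},\quad\alpha'=\frac{\ell'}p .
\]
The function $x-\alpha'/x-\alpha$ has slope at least one, and its positive zero $m^*$ is bounded. Hence $\nrm{m_j-m^*}_q\le C\ell^{-1/3}$. By (\ref{wall}), the average of the $m_j$ is $\bar m=1+O(1/N)$, so $m^*=1+O(\ell^{-1/3})$. In particular $\alpha+\alpha'\to1$, that is,
\begin{equation}
p=(1+o(1))(\ell+1/\Gamma).\label{p}
\end{equation}

Uniformly in $k$ we conclude that
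\begin{equation}
\nrm{a_I-1}_q\le\frac C{\ell^{1/3}},\quad\nrm{u_I}_q\le C,\quad\nrm{u_I-a_I}_q\le\frac C{\sqrt{\Gamma k}},\quad\nrm{1/u_I}_q\le C\ \text{ if }\Gamma k\ge\ell.\label{basic}
\end{equation}
The second bound follows from (ii) and the third from (\ref{fluc}). For the last one, the first and third bounds with large exponents show that the event $u_I<1/2$ has average probability below any power of $1/\ell$. Its contribution is then negligible by (\ref{neg}). Since $1/a_I\le\avg{1/u_I}$, the last bound also holds for $1/a_I$.

\textit{Proof of Result 1.} Let $\Gamma\ge\ell$. In (\ref{press}), replacing $s_I$ by $(ka_I)^{-2}$ costs at most $C\sum_kk^{-1}(\Gamma k)^{-1/2}$ in norm. Replacing $a_I$ by $m_j$ costs at most $1/\ell$ for $k\le R$, by (\ref{local}), and $C\ell^{-1/3}\log\ell$ for $k>R$, by (\ref{basic}). All these errors tend to zero. With (\ref{Q0}) we get $p\,m_j^2=\lambda+h(j/N)+o(1)$ in every norm $\nrm\cdot_q$. Since $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $x\ge-1$,
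\[
m_j=\sqrt{\lambda/p}\,\Big[1+\frac{h(j/N)+o(1)}{2\ell}\Big].
\]
Averaging over $j$ and using $\int_0^1h=0$ gives $\sqrt{\lambda/p}=1+o(1/\ell)$. This proves (\ref{profile}).

\head{4. The skewness}

Let $\Gamma\ge\ell$, $\epsilon=\Gamma^{-1/2}$ and $\eta_j=y_j-m_j$. An overbar denotes the average over labels. By Result 1 we now have $\nrm{a_I-1}_q\le C/\ell$.

\textit{Expansion of the force.} Expand $u_I^{-2}$ to second order about $a_I$. The remainder is at most $4|u_I-a_I|^3(u_I^{-5}+a_I^{-5})$. Subtract the mean and replace $a_I$ by $1$ in the coefficients. By (\ref{basic}),
\[
s_I-y_I^{-2}=\frac{2\eta_I}{k^3}-\frac{3(\eta_I^2-\avg{\eta_I^2})}{k^4}+\delta_I,\qquad\nrm{\delta_I}_2\le Ck^{-5/2}(\epsilon/\ell+\epsilon^3).
\]
We sum this over $I\ni j$. The quadratic terms give $-3\Psi_j$, where $\Psi_j=\sum_{I\ni j}k^{-4}(\eta_I^2-\avg{\eta_I^2})$. Blocks of size $k$ contribute at most $C\epsilon^2/k^2$ to $\nrm{\Psi_j}_2$.

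The linear terms are given by the matrix $\sum_I2k^{-3}1_I1_I^T$. Complete it to a circulant matrix $\mathsf K$ by adding, for each $k\le M$, the $k-1$ missing cyclic translates of a block. The added matrix is positive semidefinite with trace at most $C\ell$. The covariance matrix of $\eta$ has operator norm at most $\ell^C\epsilon^2$, by (\ref{BL}). So the completion costs at most $\ell^C\epsilon N^{-1/2}$ in $\nrm\cdot_2$, and the same bound holds for $\overline{\eta_j}$.

The eigenvalues of $\mathsf K$ are the $M$-th partial sums of $K(\theta)$ in (\ref{K}) at $\theta\in2\pi\mathbb Z/M$, and are at least $2$. Let $\mathsf G$ be the inverse of $\mathsf K$ on vectors of sum zero, extended by zero on constants. Applying $\mathsf G$, we get
\begin{equation}
\eta=Y+3\mathsf G\Psi+\delta',\qquad Y=-\mathsf GQ,\qquad\nrm{\delta'_j}_2\le C(\epsilon/\ell+\epsilon^3).\label{exp}
\end{equation}
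In particular $\nrm{\eta_j-Y_j}_2\le C\epsilon(\epsilon+1/\ell)$. The rows of $\mathsf G$ sum to zero, so (\ref{ibp}) gives
\begin{equation}
\avg{FY_i}=\epsilon^2\sum_j\mathsf G_{ij}\avg{\partial_jF}.\label{wick}
\end{equation}

\textit{Gaussian limit.} By Fatou's lemma $K(\theta)\to\infty$ as $\theta\to0$, so $1/K$ is continuous with value zero at the origin. By Dini's theorem, the reciprocal partial sums converge to it uniformly. Hence $\mathsf G_{i,i+d}\to G_d$ for fixed $d$.

Take for $F$ in (\ref{wick}) a fixed monomial in the variables $\eta_{i+d}/\epsilon$, replace $Y$ by $\eta$, and average over $i$. Up to $o(1)$, this is the recursion that determines Gaussian moments. Thus, for uniformly chosen $i$, all joint moments of $(\eta_{i+d}/\epsilon)_d$ converge to those of the centred Gaussian sequence with covariance $G_{d-d'}$.

\textit{Thermal third moment.} By (\ref{wick}), $\avg{\eta_i^2Y_i}=0$. Therefore (\ref{exp}) gives
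\[
\overline{\avg{\eta_i^3}}=3\,\overline{\avg{\eta_i^2(\mathsf G\Psi)_i}}+O(\epsilon^3/\ell+\epsilon^5).
\]
Fix $r$. Keep only the blocks with $k\le r$ in $\Psi$, and replace $\mathsf G$ by the circulant with entries $G^{(r)}_d=(1-|d|/r)_+G_d$. By Fej\'er's theorem this matrix approximates $\mathsf G$ in operator norm. The resulting error, divided by $\epsilon^4$, thus vanishes when $N\to\infty$ and then $r\to\infty$.

The truncated expression is a fixed local polynomial, apart from $O(r)$ labels near the ends, which are negligible. Since $\mathrm{Cov}(X^2,X'^2)=2\,\mathrm{Cov}(X,X')^2$ for centred jointly Gaussian variables, its limit after division by $\epsilon^4$ is $6\sum_{|I|\le r}k^{-4}G_I^{(r)}G_I^2$. Parseval's identity and $K\ge2$ give $|G_I^{(r)}|\le\sqrt k/2$ and $\sum_{|I|=k}G_I^2\le k/4$. So $\kappa$ is finite, and dominated convergence yields
\begin{equation}
\overline{\avg{\eta_i^3}}=(\kappa+o(1))\epsilon^4+O(\epsilon^3/\ell).\label{third}
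\end{equation}

\textit{Moments of the histogram.} With $\Delta_i=m_i-\bar m$,
\[
\sigma^2=\overline{\Delta_i^2}+\overline{\avg{\eta_i^2}},\qquad
\gamma_1\sigma^3=\overline{\Delta_i^3}+3\,\overline{\Delta_i\avg{\eta_i^2}}+\overline{\avg{\eta_i^3}}.
\]
Differentiating the logarithm of the beta integral $\int_0^1[t(1-t)]^zdt$ at $z=0$ gives $\int h^2=4-\pi^2/3$ and $\int h^3=12\zeta(3)-16$. By Result 1, $\ell^2\overline{\Delta_i^2}\to1-\pi^2/12$ and $\ell^3\overline{\Delta_i^3}\to-b$.

In the mixed term write $\avg{\eta_i^2}=\epsilon^2\mathsf G_{ii}+\avg{\eta_i(\eta_i-Y_i)}$. The first part is independent of $i$ and drops out, because $\overline{\Delta_i}=0$. The rest contributes $O(\epsilon^3/\ell+\epsilon^2/\ell^2)$. By Young's inequality, $\epsilon^3\ell^{-3/4}$ and $\epsilon^2\ell^{-3/2}$ are both at most $\epsilon^4+\ell^{-3}$. All errors, including that in (\ref{third}), are therefore $o(\epsilon^4+\ell^{-3})$. This proves (\ref{cum}). If $\Gamma=o(\ell^2)$, then $\nrm{\Delta_i}_q=o(\epsilon)$, and the Gaussian limit of $\eta_i/\epsilon$ carries over to the histogram.

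\textit{Positivity of $\kappa$.} If $\theta_1+\theta_2+\theta_3=0$, then $\prod_a(1-e^{ik\theta_a})=-2i\sum_a\sin k\theta_a$. Fourier transformation therefore gives
\[
\kappa=6\iint\frac{d\theta_1d\theta_2}{(2\pi)^2\prod_aK(\theta_a)}\ \frac{\sum_a\psi(\theta_a)}{\sum_a\sin\theta_a},\qquad\psi(\theta)=\sum_{k\ge1}\frac{\sin k\theta}{k^4}.
\]
Sum and integral may be exchanged, because the $k$-th term has $L^1$ norm $O(k^{-2})$. On $(0,\pi)$,
\[
\psi''(\theta)=-\sum_k\frac{\sin k\theta}{k^2}=-\int_0^\infty\frac{t\sin\theta\,dt}{2(\cosh t-\cos\theta)}<0 .
\]
Thus $\psi$ and $\sin$ are both odd, $2\pi$-periodic and strictly concave on $[0,\pi]$. Up to periodicity, permutations and a common sign, we may assume $0<\theta_1,\theta_2<\pi$. Then $\psi(\theta_1)+\psi(\theta_2)-\psi(\theta_1+\theta_2)>0$. Indeed, this follows from concavity if $\theta_1+\theta_2\le\pi$, and otherwise all three terms are positive. The same holds for the sine. The integrand is positive almost everywhere, so $\kappa>0$.

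Finally put $\tau_*=\sqrt{b/\kappa}\,N\ell^{-3/2}$ and fix $0<\delta<1$. For large $N$, (\ref{cum}) shows that $\gamma_1<0$ for $\tau\le(1-\delta)\tau_*$ and $\gamma_1>0$ for $(1+\delta)\tau_*\le\tau\le n/\ell$. Continuity in $\tau$ completes the proof of Result 4.

\head{5. Fluctuations of the positions}

We derive a differential equation for a characteristic function by integration by parts, as is done for logarithmic gases \cite{Johansson98}. Let $v_1,\dots,v_M$ be uniformly bounded and piecewise constant, with a bounded number of jumps. Assume $\sum_jv_j=0$ and $\overline{v_j^2}\to\varsigma^2$. Constants may depend on these bounds. Put
\[
S=\sum_jv_jy_j,\qquad\Phi=\sum_jv_jy_jQ_j,\qquad\Theta=\Gamma(p+\lambda).
\]
By (\ref{p}), $\Theta=(1+o(1))(1+2\Gamma\ell)$. By (\ref{BL}) and (\ref{basic}), $S/N\to0$ and $N^{-1}\sum_jv_j^2y_j\to\varsigma^2$ in mean square.

We first show that
\begin{equation}
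\Var(\Phi+\lambda S)=o(Np/\Gamma).\label{rem}
\end{equation}
Write
\[
\Phi+\lambda S=\sum_I\Omega_I-\sum_j(Q_j^0-\lambda)v_jy_j,\qquad\Omega_I=(y_I^{-2}+k^{-2})\sum_{j\in I}v_jy_j .
\]
The second sum has variance $O(N/\Gamma)$, by (\ref{BL}), (\ref{Q0}) and (\ref{basic}).

If $v$ is constant on $I$, then $\Omega_I$ is a bounded multiple of $1/y_I+y_I/k^2$. For the sum of these terms use (\ref{BL}) with $\vartheta_I=d\Omega_I/dy_I$. Its variance is at most
\[
\frac C\Gamma\sum_I\frac1k\avg{\frac{(u_I^2-1)^2}{u_I}}\le\frac{CN}\Gamma\big(\sqrt p\,\log\ell+\ell^{1/3}\big)=o(Np/\Gamma).
\]
For $k<\ell^3$ we used $(u^2-1)^2/u\le u^3+1/u$ with (\ref{neg}) and (\ref{basic}). For $k\ge\ell^3$ we have $\Gamma k\ge\ell$, and the average over blocks of size $k$ is $O(\ell^{-2/3})$ by (\ref{basic}).

Only $O(k)$ blocks of size $k$ contain a jump of $v$, and $|\partial_j\Omega_I|\le Ck^{-2}(1+u_I^{-2})$ for $j\in I$. The sum $\Omega$ of these terms therefore satisfies
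\[
\nrm{\partial_j\Omega}_4\le C\sum_kk^{-1}(k/N)^{1/8}\nrm{1+u_I^{-2}}_8\le C,
\]
where we used (\ref{neg}) for $k<\ell^3$ and (\ref{basic}) otherwise. Using (\ref{BL}) with blocks of size one, $\Var\,\Omega=O(N/\Gamma)$. This proves (\ref{rem}).

Now insert $F=v_jy_je^{izS}$ in (\ref{ibp}) and sum over $j$:
\[
\avg{Xe^{izS}}=iz\Big\langle\Big(\sum_jv_j^2y_j-\frac{S^2}n\Big)e^{izS}\Big\rangle,\qquad
X=\Theta S-\Gamma(\Phi+\lambda S)+\Gamma(\Pi-p)S+\frac Sn .
\]
The case $z=0$ gives $\avg X=0$. By (iii), $\Gamma\avg{|(\Pi-p)S|}=o(\sqrt N)$. Together with (\ref{rem}) this shows that $\avg{|X-\Theta(S-\avg S)|}=o(\sqrt{N\Theta})$.

Put $z=\omega\sqrt{\Theta/N}$, and let $\chi(\omega)$ be the characteristic function of $\sqrt{\Theta/N}\,(S-\avg S)$. We obtain $\chi'(\omega)=-\varsigma^2\omega\chi(\omega)+o(1)$, locally uniformly in $\omega$. Hence $\chi(\omega)\to e^{-\varsigma^2\omega^2/2}$.

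For $v_j=1_{\{j<i\}}-(i-1)/M$, the variable $S$ equals $n\xi_i$ up to a constant and a term bounded by $y_0+y_N$. That term is negligible by (\ref{wall}). Linear combinations of such vectors give joint convergence, with covariance $\min(t,t')-tt'$. By (ii), a tight family of log-concave variables has bounded moments of every order, so the moments converge too. This proves Result 2.

\head{6. The thermodynamic limit}

The use of transport convexity to prove uniqueness follows \cite{Erbar21,Huesmann25}. Here the homogeneity of $H$ provides trial states directly, without a screening construction.

Let $\phi(u)=u+1/u-2\ge0$, so that $\mathcal E(P)=\sum_kk^{-1}\avg{\phi(u_{\{1,\dots,k\}})}_P$. For arbitrary positive $y_0,\dots,y_N$ with arithmetic mean $\bar y$, the identity $1/u=2-u+\phi(u)$ gives
\begin{equation}
H=(2-\bar y)H_0+\mathcal B-\mathcal L,\qquad\mathcal B=\sum_I\frac{\phi(u_I)}k,\qquad\mathcal L=\sum_{j=0}^N(Q_j^0-\lambda)(y_j-1).\label{split}
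\end{equation}
Put $F_N=-\log Z-\Gamma H_0$. For every $\Gamma>0$ and every law $\nu$ on the simplex,
\begin{equation}
D(\nu|\mu)=D(\nu|U)+\Gamma\avg{H-H_0}_\nu-F_N.\label{var}
\end{equation}

\textit{Trial states.} Let $\mathcal E(P)$ and $\mathcal S(P)$ be finite. An example is given by independent gamma variables of mean one and shape $1+\delta$, for which $\avg{\phi(u_I)}=1/[k(1+\delta)-1]$. Draw $y_0,\dots,y_N$ from $P$. By the ergodic theorem $\bar y$ converges almost surely. Finiteness of $\mathcal E$ forces $\liminf\avg{\phi(\bar y)}_P=0$, so the limit is $1$ by Fatou's lemma.

Choose $\delta_N\to0$ such that the event $\mathcal A=\{|\bar y-1|\le\delta_N\}$ has probability tending to one. Let $\nu_P$ be the law of $y/\bar y$ conditioned on $\mathcal A$. Its pooled laws converge to the marginals of $P$. The map $y\mapsto y/\bar y$ sends $E^{(n)}$ to $U$ and cannot increase relative entropy. Hence
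\[
D(\nu_P|U)\le\frac{n\mathcal S(P)+\log2}{P(\mathcal A)}.
\]
By (\ref{split}) and $\bar y(2-\bar y)\le1$,
\[
H(y/\bar y)=\bar yH(y)\le H_0+\bar y(\mathcal B-\mathcal L).
\]
Here $\avg{\mathcal B}_P\le N\mathcal E(P)$. Moreover $\avg{\bar y\mathcal L1_{\mathcal A}}_P=o(N)$, because $\sum_j|Q_j^0-\lambda|\le CN$ and the variables $y_j-1$ are centred and identically distributed, hence uniformly integrable. For any bounded sequence $\Gamma>0$, (\ref{var}) now gives
\begin{equation}
0\le D(\nu_P|\mu)\le N[\Gamma\mathcal E(P)+\mathcal S(P)]-F_N+o(N).\label{upper}
\end{equation}

\textit{Limit points.} The pooled laws of $\mu$ are tight, and their joint subsequential limits define stationary laws $P^*$ on nonnegative sequences. Multiply $y$ by an independent gamma variable of shape $n$ and mean one. This leaves the limits unchanged, and the entropy of the new law relative to $E^{(n)}$ equals $D(\mu|U)$. Entropy relative to a product law is superadditive over disjoint windows, convex and lower semicontinuous. Along the subsequence we therefore have
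\begin{equation}
\mathcal S(P^*)\le\liminf D(\mu|U)/N.\label{ent}
\end{equation}

Suppose that the coupling converges to a limit in $(0,\infty)$, again denoted $\Gamma$. By (\ref{Q0}), (\ref{wall}) and (\ref{basic}), $P^*$ has mean spacing one and $\avg{\mathcal L}=o(N)$. Since $\phi$ is nonnegative and lower semicontinuous, $\mathcal E(P^*)\le\liminf\avg{\mathcal B}/N$. Equation (\ref{var}) with $\nu=\mu$ then gives
\[
\liminf F_N/N\ge\Gamma\mathcal E(P^*)+\mathcal S(P^*).
\]
Comparison with (\ref{upper}) shows that $P^*$ is a minimizer and that $F_N/N\to f(\Gamma)$. This is (\ref{free}).

\textit{Uniqueness.} For any minimizer $P$, (\ref{upper}) now reads $D(\nu_P|\mu)=o(N)$. In the coupling (\ref{couple}), with $j$ chosen uniformly, $y_j+y_j'$ has bounded mean. Hence $y_j-y_j'\to0$ in probability. The pooled laws of $\mu$ thus converge to the marginals of every minimizer, and so there is only one.

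\textit{Endpoints and continuity.} If $\Gamma\to\infty$, then $\nrm{y_j-1}_2\to0$ by (\ref{basic}). If $\Gamma\to0$ at an arbitrary rate, (\ref{Hlow}) and (\ref{var}) give $D(\mu|U)\le F_N+2\Gamma N$. Apply (\ref{upper}) to the gamma laws above and let $\delta\to0$ after $N\to\infty$. This gives $D(\mu|U)=o(N)$, so $P^*=P_0$ by (\ref{ent}). Convergence therefore holds along every sequence with $N/\tau\to\Gamma\in[0,\infty]$, and a diagonal argument gives the continuity of $P_\Gamma$.

Lastly, $F_N'(\Gamma)=\avg{H-H_0}$ and $-\Gamma^2F_N''(\Gamma)=\Var(\Gamma H)\in[0,N]$ by (iii). Hence $F_N'/N$ converges locally uniformly to $f'$, which inherits the same Lipschitz bound. Since $V_C=g^2nH/L$, this gives (\ref{energy}) and completes the proof of Result 3.

\end{document}
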